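\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\cor}[1]{\mathcal{#1}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\ZG}{Z}
\DeclareMathOperator{\Cyc}{C}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mip}{Modular Isomorphism Problem (MIP)}
\numberwithin{equation}{section}

\title{On the Modular Isomorphism Problem for groups with elementary abelian derived subgroup and groups of order $p^6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

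\begin{document}
\maketitle

\begin{abstract}
We show that, for odd $p$, the Modular Isomorphism Problem over the prime field has a positive answer for every finite $p$-group with elementary abelian derived subgroup, whatever its nilpotency class. Over all fields of odd characteristic $p$, we give a positive answer for the $p$-groups with an abelian maximal subgroup, among others. We also prove that the group algebra of $G$ over the prime field determines $G/\gamma_2(G)^p\gamma_{p+1}(G)$. As an application, we settle the problem over the prime field for all groups of order $p^6$.
\end{abstract}

\section{Introduction}

How much of a group can be read off from its group ring is one of the oldest questions about these rings. For finite $p$-groups and coefficients of characteristic $p$ it takes the following form.

\begin{mip}
Let $F$ be a field of characteristic $p$ and $G$ a finite $p$-group. If $H$ is a group for which $FG$ and $FH$ are isomorphic $F$-algebras, must $G$ and $H$ be isomorphic?
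\end{mip}

\noindent
The answer is negative for $p=2$ \cite{GMR22}, while for odd $p$ the problem is open. We refer to \cite{Mar22} for its history and to \cite{MSa25} for the role of the field. Unless we say otherwise, the (MIP) is meant over the prime field.

Our starting point is Sandling's positive answer for groups whose derived subgroup is elementary abelian and central \cite{San89}. Margolis and Stanojkovski \cite[Theorems 3.3 and 3.5]{MSt22} passed to class $3$. For odd $p$, they solved the (MIP) for groups with $\gamma_2(G)^p\gamma_4(G)=1$ in which either $\Cyc_G(\gamma_2(G))$ is an abelian maximal subgroup, or $|G:\Phi(G)|=|G:\ZG_2(G)|=p^3$ and a further commutator condition holds. They also showed that their tool, the small group algebra, cannot separate all groups with $\gamma_2(G)^p\gamma_4(G)=1$. Related positive answers concern elementary abelian-by-cyclic groups \cite{Bag99} and groups of odd order with trivial fourth dimension subgroup \cite{Her07}. Most recently, Tuzzolo \cite{Tuz26} treated, for odd $p$, the groups with trivial dimension subgroup $D_{p+1}(G)$, provided that $D_p(G)=1$ or that $G/D_p(G)$ has class at most $p-2$. All of his groups have exponent at most $p^2$.

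We first prove that, for odd $p$, \emph{the (MIP) has a positive answer whenever $\gamma_2(G)$ is elementary abelian}, cf.\ Theorem~\ref{th:elab}. This removes from the two theorems of \cite{MSt22} both the additional hypotheses and the bound on the class. We then show that, for odd $p$, \emph{an abelian maximal subgroup is also sufficient on its own, over every field of characteristic $p$}. This was known for small groups of maximal class \cite{BC88}, among other special cases, and it is false for $p=2$. It follows from a general criterion, Theorem~\ref{th:tame}, which also applies to many groups of class $2$ and to groups of arbitrary derived length, cf.\ Corollary~\ref{cor:tame}.

Both results rest on one mechanism. We show that the derivations of the group algebra attached to certain conjugacy classes can be integrated to automorphisms. Over an algebraically closed field, this lets us move any group base until it is homogeneous for the grading by a suitable quotient of $G$.

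We continue with groups that need not be metabelian and prove that, for every prime, \emph{the quotient $G/\gamma_2(G)^p\gamma_{p+1}(G)$ is determined by the group algebra}, cf.\ Theorem~\ref{th:classp}. For $p=2$ this is Sandling's theorem. For odd $p$ it contains the positive answers of \cite{Her07,Tuz26}, and it needs no bound on the exponent of $G$.

Finally, we solve the (MIP) for \emph{all groups of order $p^6$}, cf.\ Theorem~\ref{th:p6}. To our knowledge, the largest order previously settled for all primes was $p^5$ \cite{SS96}; see \cite{MSt22,MM20} for partial results on $p^6$. We do not settle the (MIP) for odd primes in general; Remark~\ref{rmk:open} says where our methods stop.

\section{Preliminaries and notation}

In what follows, $p$ is a prime, $G$ is a finite $p$-group, $k$ is the field with $p$ elements, and $K$ is an algebraic closure of $k$.

\subsection{Group theoretical notions}

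We write $(\gamma_i(G))_{i\ge1}$ for the lower central series, $G'=\gamma_2(G)$ for the derived subgroup, $\ZG(G)$ for the centre, $\Phi(G)$ for the Frattini subgroup, and $G^q$ for the subgroup generated by the $q$-th powers. We set $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$, and denote by $x^G$ the conjugacy class of $x$. The subgroup $[x,G]$ generated by all $[x,g]$ is normal in $G$.

\subsection{Algebra notions}

Let $F$ be a field of characteristic $p$. For $N\le G$, the augmentation ideal of $FN$ is denoted by $I(N)$, and $V(FN)=1+I(N)$. The ideal of $FG$ generated by all $ab-ba$ is $J=I(G')FG$. A \emph{group base} of $FG$ is a subgroup of $V(FG)$ that is an $F$-basis, and the (MIP) asks whether all group bases are isomorphic. If $F=k$ and $N$ is normal in $G$, then it is well known that $n\mapsto n-1$ induces an isomorphism
\begin{equation}\label{eq:frattini}
N/\Phi(N)\cong I(N)kG/I(N)I(G), \quad\text{ so that }\quad G\cap(1+I(N)I(G))=\Phi(N).
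\end{equation}

A normal subgroup $M$ of $G$ grades $FG$ by $G/M$, with components $FMg$. An element lying in one component is called \emph{$M$-homogeneous}. If a group base $H$ consists of $M$-homogeneous elements, then $H\cap FM$ is a normal subgroup of $H$ and a basis of $FM$, and the degree map identifies $H/(H\cap FM)$ with $G/M$.

The derivations $D$ of $FG$ correspond, via $D(g)=c(g)g$, to the cocycles $c:G\to FG$ for the conjugation action, that is, to the maps with $c(gh)=c(g)+gc(h)g^{-1}$. Inner derivations correspond to coboundaries. We say that $D$ is \emph{supported on $x^G$} if $c$ takes values in the span of $x^G$. The space of all derivations is spanned by those that are defined over $k$ and supported on a single class.

We write $\e(X)=\sum_{i<p}X^i/i!$ for the truncated exponential. By the Leibniz rule, if a derivation $D$ satisfies
\begin{equation}\label{eq:exp}
D^i(a)D^j(b)=0 \quad\text{ for all $a,b$ and all $i,j\geq1$ with $i+j\geq p$,}
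\end{equation}
then $\e(\lambda D)$ is an algebra endomorphism for each scalar $\lambda$.

\subsection{Known results}\label{sec:known}

Besides the Lazard correspondence between $p$-groups and Lie rings of class less than $p$ \cite{Khu98}, we use the following facts.
\begin{enumerate}[label=$(\arabic*)$]
\item The (MIP) has a positive answer over every field of characteristic $p$ if $|G:\ZG(G)|\le p^2$ \cite{Dre89}.
\item The (MIP) has a positive answer for metacyclic groups \cite{Bag88,San96} and for the groups of order $2^6$ \cite{HS06} and $3^6$ \cite{Eic08,MM20}.
\item If $G$ has maximal class and order $p^n$ with $5\le n\le p+1$, then $G'$ has exponent $p$ \cite[III, 14.14]{Hup67}.
\item The orbits of a unipotent algebraic group on an affine variety are closed \cite[Proposition 4.10]{Bor91}.
\end{enumerate}

\section{Homogeneous group bases}\label{sec:hom}

The purpose of this section is to give a condition on a normal subgroup $M$ under which every group base can be made $M$-homogeneous. Throughout the section, \underline{assume} that $p$ is odd.

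\begin{definition}\label{def:tame}
An element $x\in G$ is \emph{tame} if $G$ has a normal subgroup $N$ that centralizes $[x,G]$ and satisfies one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $N$ has class at most $2$ and $[N,x]$ is not cyclic,
\item $N$ is elementary abelian and $[N,x]\neq1$.
\end{enumerate}
\end{definition}

\subsection{Derivations supported on tame classes}

\begin{lemma}\label{lem:der}
Let $x$ be tame and let $D$ be a derivation of $kG$ supported on $x^G$. Then there is $w$ in the span of $x^G$ such that the derivation $E=D-\ad w$ satisfies \eqref{eq:exp} and takes values in $I([x,G])kG$.
\end{lemma}

\begin{proof}
Let $N$ be as in Definition~\ref{def:tame} and set $\theta(a)=axa^{-1}x^{-1}$ for $a\in N$. Since $N$ centralizes $[x,G]$, the map $\theta$ is a homomorphism onto the abelian group $[N,x]$, and it does not change when $x$ is replaced by a conjugate. Hence $\theta(a^g)=\theta(a)^g$ for $g\in G$. Replacing $N$ by the preimage of a suitable normal subgroup of $G$, we may assume that $U=\theta(N)$ is isomorphic to $C_p\times C_p$ in case (a) and to $C_p$ in case (b). Write $\fr u=I(U)$.

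Let $P$ be the span of $x^G$ and let $c:G\to P$ be the cocycle of $D$, which we are free to change by coboundaries. An element $a\in N$ acts on $P$ as left multiplication by $\theta(a)$, and $P$ is a free $kU$-module. From $ag=ga^g$ we get
\begin{equation}\label{eq:cocycle}
(\theta(a)-1)c(g)=g\,c(a^g)g^{-1}-c(a)\qquad (a\in N,\ g\in G).
\end{equation}

\emph{Case \textup{(b)}.} Let $u=\theta(a)$ generate $U$. As $0=c(a^p)=(u-1)^{p-1}c(a)$, we have $c(a)\in(u-1)P$, and subtracting a coboundary we may assume that $c(a)=0$. Now \eqref{eq:cocycle} gives first $c(N)\subseteq\fr u^{p-1}P$ and then $c(G)\subseteq \fr u^{p-2}P$. Since $u\in N$, the resulting derivation $E$ maps $\fr u^nkG$ into $\fr u^{n+p-2}kG$ for all $n\geq0$. The products in \eqref{eq:exp} thus lie in $\fr u^{p(p-2)}kG=0$.

\emph{Case \textup{(a)}.} We claim that $c$ is cohomologous to a cocycle with values in $\fr u^{p-1}P$. Granting this, the resulting derivation $E$ maps $kG$ into $\fr u^{p-1}kG$ and $\fr u^nkG$ into $\fr u^{n+p-2}kG$. The products in \eqref{eq:exp} then lie in $\fr u^{2+p(p-2)}kG$, which is zero because $2+p(p-2)\geq 2p-1$.

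The modules $P$ and $\fr u^{p-1}P$ are induced from the modules $kUx$ and $\fr u^{p-1}x$ of $N\Cyc_G(x)$. By Shapiro's lemma, we may therefore assume that $G=N\Cyc_G(x)$ and $P=kUx$. For $g\in\Cyc_G(x)$, let $\chi(g)$ be the coefficient of $x$ in $c(g)$. Then $\chi$ is a homomorphism and is unaffected by coboundaries. As $N$ has class at most $2$ and $p$ is odd, $\theta(a)\mapsto\chi(a^p)$ is a well-defined $G$-invariant homomorphism $U\to k$. Its kernel is a non-trivial normal subgroup of $G$. So we can choose $a_1,a_2\in N$ such that $\theta(a_1),\theta(a_2)$ generate $U$, the element $\theta(a_2)$ is central in $G$, and $\chi(a_2^p)=0$. Set $X=\theta(a_1)-1$ and $Y=\theta(a_2)-1$, so that $kU=k[X,Y]/(X^p,Y^p)$.

The subgroup $N'$ is central in $N$ and lies in $\ker\theta$. By \eqref{eq:cocycle}, $c(N')$ is contained in the socle $\fr u^{2p-2}P$. Comparing $c(ab)$ with $c(ba)$, we obtain
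\[
(\theta(a)-1)c(b)\equiv(\theta(b)-1)c(a)\bmod \fr u^{2p-2}P\qquad(a,b\in N).
\]
In particular, $c(\ker\theta)\subseteq\fr u^{2p-3}P\subseteq\fr u^pP$. Subtracting a coboundary, we arrange that $c(a_1)\in k[Y]x$. The congruence $Xc(a_2)\equiv Yc(a_1)$ then forces
\[
c(a_1)\in kY^{p-1}x\quad\text{ and }\quad c(a_2)\in X^{p-1}k[Y]x+\fr u^{2p-3}P.
\]
Subtracting the coboundary of a suitable element of $X^{p-1}P$ leaves $c(a_1)$ unchanged and gives $c(a_2)\equiv\lambda X^{p-1}x\bmod\fr u^{2p-3}P$ with $\lambda\in k$. Then $c(a_2^p)=Y^{p-1}c(a_2)=\lambda\sum_{u\in U}ux$, so $\lambda=\chi(a_2^p)=0$.

It follows that $c(N)$ is contained in the $G$-submodule $P_0=Y^{p-1}P+\fr u^pP$. By \eqref{eq:cocycle}, we have $Xc(g)\in P_0$ for each $g\in G$. Therefore no monomial $X^iY^jx$ with $i+j\le p-2$ occurs in $c(g)$, which is the claim.
\end{proof}

\subsection{Moving a group base}

In the next proof, the use of an irreducible variety of toral operators is inspired by the theory of tori in restricted Lie algebras \cite{Far04}.

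\begin{proposition}\label{prop:straighten}
Let $M$ be a normal subgroup of $G$ such that all elements of $G\setminus M$ are tame, and let $H$ be a group base of $KG$. Then $KG$ has an automorphism $\psi$, inducing the identity on $KG/J$, such that all elements of $\psi(H)$ are $M$-homogeneous.
\end{proposition}

\begin{proof}
We work by induction on $|G:M|$, the case $M=G$ being trivial. Choose a normal subgroup $L$ of $G$ containing $M$ with index $p$; then $T=L/M$ is central in $G/M$. By induction, we may assume that the elements of $H$ are $L$-homogeneous, and we set $H_1=H\cap KL$. Let $\fr r$ be the ideal generated by the elements $ab-ba$ and $a^p$, where $a\in I(L)$ and $b\in KG$. Then
\[
\fr r=I([L,G]L^p)KG=I(S)KH,\quad\text{ where } S=[H_1,H]H_1^p.
\]
Note that $\fr r$ lies in $I(G)^2$ and is spanned by $M$-homogeneous elements.

Call a linear map $f$ of $KG$ \emph{admissible} if it preserves every $KLg$. In that case $f=\sum_{t\in T}f_t$, where $f_t$ multiplies degrees in $G/M$ by $t$. Let $\cor U$ be the group of admissible automorphisms of $KG$ that induce the identity modulo $I([L,G])KG$. It acts trivially on $I(G)/I(G)^2$, so it is a unipotent algebraic group.

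For $1\ne t\in T$, let $\fr d_t$ be the space of admissible derivations $D$ with $D=D_t$. It is spanned by derivations supported on classes in $L\setminus M$. By Lemma~\ref{lem:der}, it is therefore spanned by derivatives at $\lambda=0$ of curves in $\cor U$ through the identity, namely of conjugation by $1+\lambda(y-1)$, for $y\in L$, and of the maps $\e(\lambda E)$. In particular, all elements of $\fr d_t$ take values in $\fr r$.

Given a function $\beta:G/L\times G/L\to k$, call an admissible map $f$ a \emph{$\beta$-operator} if
\[
f(ab)=f(a)b+af(b)+\beta(s,s')ab
\]
whenever $a$ and $b$ are $L$-homogeneous of degrees $s$ and $s'$. The difference of two $\beta$-operators is a derivation. Moreover, if $f$ is a $\beta$-operator and $t\ne1$, then $f_t\in\fr d_t$.

\emph{Step 1: the elements of $H$ are $M$-homogeneous modulo $\fr r$.} Given a homomorphism $\mu:H_1/S\to k$, choose a function $\ell:H/S\to k$ with $\ell(hh_1)=\ell(h)+\mu(h_1)$ for $h\in H$ and $h_1\in H_1$. As $H_1/S$ is central in $H/S$, the linear map $f$ with $f(h)=\ell(h)h$ is a $\beta$-operator for some $\beta$. It preserves $\fr r$ and is congruent to $f_1$ modulo $\fr r$. Hence it induces an operator on $KG/\fr r=K[H/S]$ that preserves the components of the $G/M$-grading. These operators, together with the projections onto the images of the $KLg$, are diagonal in the basis $H/S$ and separate its elements. So every component is spanned by a subset of $H/S$. We obtain a degree homomorphism $\delta:H\to G/M$.

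\emph{Step 2: conjugation.} Fix an isomorphism $\chi:T\to k$ and a function $\ell:G/M\to k$ with $\ell(st)=\ell(s)+\chi(t)$ for $s\in G/M$ and $t\in T$. Define linear maps $\Theta_G$ and $\Theta_H$ by
\[
\Theta_G(g)=\ell(gM)g\quad(g\in G),\qquad \Theta_H(h)=\ell(\delta(h))h\quad(h\in H).
\]
They are $\beta$-operators for the same $\beta$ and they agree modulo $\fr r$. Let $\fr n$ be the space of admissible derivations with values in $\fr r$. Both maps belong to the affine variety
\[
\cor X=\{\Theta\in\Theta_G+\fr n\mid \Theta^p=\Theta\},
\]
on which $\cor U$ acts by conjugation.

The space $\fr n$ is closed under commutators and $p$-th powers, and its elements are nilpotent because $\fr r\subseteq I(G)^2$. For $D\in\fr n$ we have $[\Theta_G,D]=\sum_t\chi(t)D_t\in\fr n$. By Jacobson's formula, $\Theta^p-\Theta\in\fr n$ for each $\Theta\in\Theta_G+\fr n$. Thus, for $n$ large, $\Theta\mapsto\Theta^{p^n}$ maps the affine space $\Theta_G+\fr n$ onto $\cor X$, and $\cor X$ is irreducible.

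A tangent vector $D$ to $\cor X$ at $\Theta_G$ satisfies $(\ad\Theta_G)^{p-1}(D)=D$, so it lies in $\fr d=\bigoplus_{t\ne1}\fr d_t$. Hence $\dim\cor X\le\dim\fr d$. On the other hand, the curves found above show that the tangent space at $\Theta_G$ of the orbit of $\Theta_G$ contains $[\fr d,\Theta_G]=\fr d$. This orbit is smooth, and it is closed by Section~\ref{sec:known}(4). It is therefore all of $\cor X$.

Let $\psi\in\cor U$ satisfy $\psi\Theta_H\psi^{-1}=\Theta_G$. Each $\psi(h)$, for $h\in H$, is an $L$-homogeneous eigenvector of $\Theta_G$. Since $\ell$ is injective on every coset of $T$, it is $M$-homogeneous.
\end{proof}

\section{Applications of homogeneous group bases}

We now draw the consequences of Proposition~\ref{prop:straighten}. Section~\ref{sec:elab} treats groups with elementary abelian derived subgroup, while Sections~\ref{sec:retraction} and~\ref{sec:fields} lead to results over arbitrary fields.

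\subsection{Elementary abelian derived subgroup}\label{sec:elab}

Once the group base has been made homogeneous, the proof below follows the pattern of \cite{San89}. The relevance of $\Cyc_G(G')$ to the (MIP) was recognized in \cite{Bag99}.

\begin{theorem}\label{th:elab}
Assume that $p$ is odd and that $G'$ is elementary abelian. If $H$ is a group with $kG\cong kH$, then $G\cong H$.
\end{theorem}

\begin{proof}
We view $H$ as a group base of $kG$. Set $M=\Cyc_G(G')$, which contains $G'$. Every element outside $M$ is tame, by Definition~\ref{def:tame}(b) with $N=G'$. By Proposition~\ref{prop:straighten}, each $h\in H$ is congruent modulo $KJ$ to an $M$-homogeneous element of $KG$. As $J$ is a graded ideal, all $M$-homogeneous components of $h$ but one lie in $J$. Call the remaining component $h_0$. For $h,h'\in H$, the products $h_0(h'-h_0')$ and $(h-h_0)h_0'$ have no component in the degree of $h_0h_0'$. Hence $(hh')_0\equiv h_0h_0'\bmod J^2$.

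Write $\fr m=I(M)$ and let $\fr k$ be the ideal $I(G')\fr m\,kG$, so that $J^2\subseteq\fr k\subseteq I(G')I(G)$. From now on we work in $kG/\fr k$. The map $h\mapsto h_0$ is then a homomorphism, and $G$ is embedded in $kG/\fr k$ by \eqref{eq:frattini}. For $a,b\in M$ and $g\in G$ we have $a^g\equiv a$ and $b^g\equiv b$ modulo $I(G')kM$, so $(a-1)(b-1)$ is central in $kG/\fr k$. Thus the image $Y$ of $1+\fr m^2$ is central. Since $V(kM)=M(1+\fr m^2)$, every $h_0$ lies in $GY$.

Let $h\in H$ and let $q\ge p$ be a power of $p$ with $h^q\in H'$. We claim that $h_0=gy$, where $g\in G$, $y\in Y$, and $y^q=1$. Start from any factorization $h_0=gy$. As $h^q\in1+J$, the element $h_0^q$ lies in the image of $1+I(G')kM$, which is $G'$ by \eqref{eq:frattini} applied in $kM$. So $y^q=g^{-q}h_0^q$ belongs to $G$.

Now $y-1$ is a linear combination of central elements $(a-1)(b-1)$ with $a,b\in M$. The $q$-th power of such an element is $(a^q-1)(b^q-1)$, since reordering a product of three or more elements of $\fr m$ changes it only by an element of $I(G')\fr m$. Setting $Z=M^qG'$, we conclude that
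\[
y^q\in G\cap(1+I(Z)I(G))=\Phi(Z).
\]
The group $M$ has class at most $2$, the subgroup $G'$ is central in $M$ of exponent at most $p$, and $p$ is odd. Hence $m\mapsto m^p$ is a homomorphism $M\to\ZG(M)$, and $\Phi(Z)=M^{pq}$. It follows that $y^q=m^q$ for some $m\in M^p\subseteq Y$. Replacing $g$ by $gm$ and $y$ by $ym^{-1}$ proves the claim.

Choose $h_1,\dots,h_d\in H$ such that $H/H'$ is the direct product of the non-trivial cyclic groups $\gen{h_iH'}$, and let $q_i$ be their orders. Write $(h_i)_0=g_iy_i$ with $g_i\in G$, $y_i\in Y$, and $y_i^{q_i}=1$. If a word $w$ satisfies $w(h_1,\dots,h_d)=1$, then its exponent sum in the $i$-th letter is divisible by $q_i$. Therefore
\[
w(g_1,\dots,g_d)=w(g_1y_1,\dots,g_dy_d)=1,
\]
and $h_i\mapsto g_i$ defines a homomorphism $H\to G$. It is surjective because $g_i\equiv h_i\bmod I(G)^2$, and hence it is an isomorphism.
\end{proof}

\subsection{A retraction onto an abelian group}\label{sec:retraction}

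In this subsection $p$ is arbitrary, $F$ is a finite field of characteristic $p$, and $W$ is its ring of Witt vectors. Our goal is Proposition~\ref{prop:whitcomb}, which may be seen as a graded modular version of Whitcomb's theorem on integral group rings \cite{Whi68}. The map in the next lemma is a component of the logarithmic derivative, familiar in $K$-theory as the Dennis trace.

\begin{lemma}\label{lem:rho}
For each finite abelian $p$-group $A$ there is a homomorphism $\rho_A:V(FA)\to W\otimes_{\Z}A$ for which the following hold:
\begin{enumerate}[label=$(\arabic*)$]
\item $\rho_A(a)=1\otimes a$ for all $a\in A$,
\item $\rho_A$ is natural with respect to injective group homomorphisms,
\item if $A$ is elementary abelian, then $\rho_A(\sum_a u_aa)=\sum_a u_a^p\otimes a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d:WA\to WA\otimes A$ be the derivation given by $d(a)=a\otimes a$, and let $\tau:WA\otimes A\to W\otimes A$ take the coefficient of $1$ in the first factor. Then $\tau d=0$. Lift $u\in V(FA)$ to a unit $\tilde u$ of $WA$ and set $\rho_A(u)=\tau(\tilde u^{-1}d\tilde u)$. This expression turns products into sums. It does not depend on the lift, because
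\[
(1+pv)^{-1}d(1+pv)=\sum_{n\ge1}(-1)^{n-1}\frac{p^n}{n}\,d(v^n)
\]
is a finite sum with $p$-integral coefficients, and so is killed by $\tau$. Properties (1) and (2) are clear.

If $A$ is elementary abelian, we may compute modulo $p$, and $\rho_A(u)=\tau(u^{p-1}du)$. The last expression is additive on $FA$, since
\[
(u+v)^{p-1}d(u+v)-u^{p-1}du-v^{p-1}dv=d\Big(\sum_{0<i<p}\tfrac1p\tbinom pi u^iv^{p-i}\Big).
\]
Its value at $\lambda a$ is $\lambda^p\otimes a$, which gives (3).
\end{proof}

\begin{lemma}\label{lem:modules}
Let a group $Q$ act on finite abelian $p$-groups $A$ and $B$. If there is a $Q$-equivariant algebra isomorphism $FA\cong FB$, then $A$ and $B$ are isomorphic $\Z Q$-modules.
\end{lemma}

\begin{proof}
We identify $FA=FB$ and use induction on $|A|$, assuming $A\neq1$. Let $q$ be the largest power of $p$ for which the subalgebra of $q$-th powers is larger than $F$. This subalgebra is $FA_0=FB_0$, where $A_0=A^q$ and $B_0=B^q$ are non-trivial and elementary abelian. The restrictions $\rho_A|_B$ and $\rho_B|_A$ extend to $WQ$-linear maps
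\[
\alpha:W\otimes B\to W\otimes A\quad\text{ and }\quad\beta:W\otimes A\to W\otimes B.
\]
A basis of $B_0$ yields an $F$-basis of $I(A_0)/I(A_0)^2\cong F\otimes A_0$, and by Lemma~\ref{lem:rho}(2)--(3) its image under $\alpha$ is the Frobenius twist of this basis. So $\alpha$ maps $W\otimes B_0$ bijectively to $W\otimes A_0$, and similarly for $\beta$. Thus $\beta\alpha$ is not nilpotent.

By Fitting's lemma, the $\Z Q$-modules $W\otimes A$ and $W\otimes B$ have a common non-zero direct summand. They are direct sums of copies of $A$ and of $B$, respectively. By the Krull--Schmidt theorem, $A\cong C\times A_1$ and $B\cong C\times B_1$ for some module $C\ne1$.

We cancel $FC$ by the counting argument of Lov\'asz \cite{Lov67}. For finite commutative $F$-algebras $R$ and $S$ with $Q$-action, let $n(R,S)$ be the number of equivariant homomorphisms $R\to S$. Then
\[
n(FC,S)\,n(FA_1,S)=n(FA,S)=n(FC,S)\,n(FB_1,S),
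\]
and $n(FC,S)\neq0$ because of the augmentation. So $n(FA_1,S)=n(FB_1,S)$ for all $S$. Sorting homomorphisms by their images and using induction on $|S|$, we see that the numbers of surjective ones agree as well. Taking $S=FA_1$, we find that $FB_1\cong FA_1$ equivariantly. By induction, $A_1\cong B_1$.
\end{proof}

\begin{proposition}\label{prop:whitcomb}
Let $A$ be an abelian normal subgroup of $G$ and let $H$ be a group base of $FG$ consisting of $A$-homogeneous elements. Then $G\cong H$.
\end{proposition}

\begin{proof}
Set $B=H\cap FA$ and $Q=G/A=H/B$. The two conjugation actions of $Q$ on $FA=FB$ coincide, so $A\cong B$ as $\Z Q$-modules by Lemma~\ref{lem:modules}.

Composing $\rho_A$ with a $\Z_p$-linear map $W\to\Z_p$ that fixes $1$ gives a $Q$-equivariant retraction $r:V(FA)\to A$. Then $ug\mapsto r(u)g$ is a well-defined homomorphism $V(FA)G\to G$. It restricts to a homomorphism $\alpha:H\to G$ that induces the identity on $Q$. In the same way we obtain $\beta:G\to H$.

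Choose $n\geq1$ such that $(\alpha\beta)^n$ and $(\beta\alpha)^n$ are idempotent. Their kernels and images give decompositions $G=A_1\rtimes G_0$ and $H=B_1\rtimes H_0$, with $A_1\le A$ and $B_1\le B$. Moreover, $\alpha$ restricts to an isomorphism $H_0\to G_0$ compatible with the projections to $Q$. As $\Z Q$-modules,
\[
A=A_1\times(A\cap G_0)\quad\text{ and }\quad B=B_1\times(B\cap H_0),
\]
and the second factors are isomorphic. By the Krull--Schmidt theorem, so are $A_1$ and $B_1$. Since $G_0$ and $H_0$ act on these modules through $Q$, we get $G\cong H$.
\end{proof}

\subsection{Results over all fields}\label{sec:fields}

\begin{theorem}\label{th:tame}
Assume that $p$ is odd and that $G$ has an abelian normal subgroup $A$ such that all elements of $G\setminus A$ are tame. If $F$ is any field of characteristic $p$ and $FG\cong FH$, then $G\cong H$.
\end{theorem}

\begin{proof}
The existence of an algebra isomorphism is the solvability of a system of polynomial equations over $k$, so $KG\cong KH$ by the Nullstellensatz. By Proposition~\ref{prop:straighten}, $H$ is isomorphic to a group base of $KG$ consisting of $A$-homogeneous elements. Their coefficients lie in a finite subfield of $K$, and Proposition~\ref{prop:whitcomb} applies.
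\end{proof}

\begin{corollary}\label{cor:tame}
Assume that $p$ is odd. The \emph{(MIP)} has a positive answer for $G$ over every field of characteristic $p$ in each of the following cases:
\begin{enumerate}[label=$(\arabic*)$]
\item $G$ has an abelian maximal subgroup,
\item $G$ has class $2$ and the elements $x$ for which $[x,G]$ is cyclic commute with each other,
\item $G$ is metabelian of exponent $p$,
\item $G$ is the regular wreath product $C\wr P$ of an abelian $p$-group $C\ne1$ and an arbitrary $p$-group $P$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $A$ be abelian of index $p$ and let $x\notin A$. Then $[A,x]=G'$. If $G'$ is not cyclic, then $x$ is tame, with $N=A$, and Theorem~\ref{th:tame} applies. If $G'$ is cyclic, then $x$ acts on it as the $r$-th power map for some $r\equiv1\bmod p$. As $x^p$ centralizes $A$, the group $G'$ is annihilated by $1+r+\dots+r^{p-1}\equiv p\bmod p^2$. So $|G'|\le p$ and $|G:\ZG(G)|\le p^2$, and we use Section~\ref{sec:known}(1).

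(2) Let $A$ be generated by the elements in question and take $N=G$.

(3) Let $A=N$ be maximal among the abelian subgroups containing $G'$.

(4) Let $A$ be the base group and let $x\notin A$ have image $y\in P$. The normal subgroup $N=\Cyc_A([y,P])$ centralizes $[x,G]$ and is a direct product of copies of $C$ indexed by $P/[y,P]$. Since $y\notin[y,P]$, the element $x$ permutes these copies in cycles of length at least $p$. So $[N,x]$ is not cyclic.
\end{proof}

\begin{remark}
Point (1) fails for $p=2$, as the groups in \cite{GMR22} have abelian maximal subgroups. Point (3) answers, for odd $p$, the question in \cite{MSa25} of whether the (MIP) holds over all fields for groups with trivial third dimension subgroup.
\end{remark}

\section{Groups of class at most $p$}\label{sec:classp}

In this section $p$ is any prime, and we write $G^\flat=G/\gamma_2(G)^p\gamma_{p+1}(G)$. We prove the following.

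\begin{theorem}\label{th:classp}
If $kG\cong kH$, then $G^\flat\cong H^\flat$. In particular, the \emph{(MIP)} has a positive answer for groups of class at most $p$ whose derived subgroup has exponent $p$.
\end{theorem}

\noindent
The second assertion follows from the first because $|G|=|H|$. The proof of the first lifts the isomorphism to a free algebra, as in \cite{Roh90}, and projects a logarithm of the lift onto a Lie algebra. Such a projection is the idea by which Campos, Petersen, Robert-Nicoud and Wierstra \cite{CPRW24} recover a nilpotent Lie algebra of characteristic zero from its enveloping algebra, and a version of it is used in \cite{Tuz26}. The difference here is that we truncate only the commutator ideal. This leaves the exponent unrestricted and allows class $p$.

Let $\cor F$ be the free pro-$p$ group on $x_1,\dots,x_d$. We identify its completed group algebra over $k$ with $k\langle\!\langle X_1,\dots,X_d\rangle\!\rangle$ via $x_i=\e(X_i)$. Let $\Lambda$ be the quotient by those elements of the closed commutator ideal that have no terms of degree at most $p$. Write $\fr i$ for the maximal ideal of $\Lambda$ and $\fr j$ for its commutator ideal. Thus $\Lambda$ is free in degrees at most $p$, while
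\[
\fr j\cap\fr i^{p+1}=0.
\]
In particular, $\fr j^p=0$, and the elements of $\fr i^p$ are central and annihilate $\fr j$. Let $P$ be the image of $\cor F$ in $\Lambda$. The Lie algebra $\fr f$ generated by the $X_i$ is free nilpotent of class $p$, and we write $\fr f'=[\fr f,\fr f]$. An automorphism of $\Lambda$ or $\fr f$ is \emph{unipotent} if it fixes each $X_i$ modulo $\fr i^2$. Its action on $\fr j$, respectively $\fr f'$, depends only on the images of the $X_i$ modulo $\fr i^p$.

\begin{lemma}\label{lem:dict}
The following hold:
\begin{enumerate}[label=$(\arabic*)$]
\item $\e$ maps $\fr f'$ bijectively onto $P'$, and $P'\cong\cor F'/\gamma_2(\cor F)^p\gamma_{p+1}(\cor F)$;
\item $\e$ matches the ideals $\fr r\subseteq \fr f'$ of $\fr f$ with the normal subgroups of $P$ contained in $P'$; it respects cosets, and $\e(C)$ is central in $P$ modulo $\e(\fr r)$ if and only if $[C,\fr f]\subseteq\fr r$;
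\item each unipotent automorphism of $\fr f$ agrees on $\fr f'$ with the map induced by an automorphism of $\cor F$ of the form $x_i\mapsto x_iw_i$, where $w_i\in\cor F'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Over $\mathbb Q$ and modulo degree $p+1$, the series $\exp(X_i)$ and $\e(X_i)$ differ by a central factor. A product of commutators therefore takes the same value $w$ on both families. The logarithm of $w$ is a Lie element by the Baker--Campbell--Hausdorff formula, and it is $p$-integral because $(w-1)^p=0$. The free Lie ring being an additive direct summand of the free associative ring, we get $P'\subseteq\e(\fr f')$. In particular, $P'$ has exponent at most $p$, and clearly $\gamma_{p+1}(P)=1$. Leading terms of commutators show that $|P'|\ge|\fr f'|$. Conversely, $|\cor F':\gamma_2(\cor F)^p\gamma_{p+1}(\cor F)|\le|\fr f'|$, since $\gamma_n(\cor F)/\gamma_{n+1}(\cor F)$ has the same rank as the free Lie algebra in degree $n$.

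(2) The map $\e$ realizes the Lazard correspondence between $\fr f'$ and $P'$. Conjugation by $x_i$ acts on $\fr j$ as $\e(-\ad X_i)$, and on $\fr j$ the operator $\ad X_i$ is a polynomial without constant term in $\e(-\ad X_i)-1$.

(3) If $\psi$ is unipotent, the Baker--Campbell--Hausdorff formula in degrees less than $p$ gives $\e(\psi(X_i))\equiv x_iw_i\bmod\fr i^p$ with $w_i\in P'$.
\end{proof}

For an ideal $\fr s\subseteq\fr f'$ of $\fr f$, let $(\fr s)$ be the ideal of $\Lambda$ that it generates. For an ideal $\fr a$ of $\Lambda$, set $\fr a^+=\fr i\fr a+\fr a\fr i$.

\begin{lemma}\label{lem:descent}
Let $\fr s,\fr t\subseteq\fr f'$ be ideals of $\fr f$. Then $(\fr t)^+\cap\fr f'=[\fr t,\fr f]$. If a unipotent automorphism $\phi$ of $\Lambda$ maps $(\fr s)$ onto $(\fr t)$, then there is a unipotent automorphism $\psi$ of $\fr f$ such that $\psi(\fr s)=\fr t$ and $\phi(s)-\psi(s)\in(\fr t)^+$ for all $s\in\fr s$.
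\end{lemma}

\begin{proof}
We may work modulo $\fr i^{p+1}$. Let $\fr c$ be the span of the symmetrized products $\frac1{m!}\sum_\sigma a_{\sigma(1)}\cdots a_{\sigma(m)}$, where $a_i\in\fr f$ and $2\le m<p$. Let $\fr c(\fr s)$ be the span of those with $a_1\in\fr s$. Then $[\fr f,\fr c]\subseteq\fr c$. By the Poincar\'e--Birkhoff--Witt theorem, $\fr f\cap\fr c=0$, and $\fr f\oplus\fr c$ contains $\fr j$ and all homogeneous elements of degrees $1,\dots,p-1$.

Consider a product of $m\geq2$ elements of $\fr f$, one of which is in $\fr s$. It vanishes if $m\ge p$. Otherwise it differs from its symmetrization by shorter products of the same kind, or by an element of $[\fr s,\fr f]$ if $m=2$. Hence
\[
(\fr s)=\fr s\oplus\fr c(\fr s)\quad\text{ and }\quad(\fr s)^+=[\fr s,\fr f]\oplus\fr c(\fr s),
\]
which gives the first assertion.

A derivation $D$ with $D(X_i)\in\fr c$ for all $i$ maps $\fr f$ into $\fr c$ and raises degrees. It satisfies \eqref{eq:exp} and $D^p=0$. So $\e(D)$ is an automorphism with inverse $\e(-D)$, and $D$ is a polynomial in $\e(D)$. Correcting one degree at a time, we find such a $D$ and a unipotent automorphism $\psi$ of $\fr f$ with $\phi(X_i)\equiv\e(D)\psi(X_i)\bmod\fr i^p$. Then $\phi=\e(D)\psi$ on $\fr j$. Replacing $\fr s$ by $\psi(\fr s)$, we may assume that $\psi=1$.

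For $n\geq2$, write $\fr f_n=\fr f\cap\fr i^n$ and $\fr j_n=\fr j\cap\fr i^n$. We prove by induction that $\fr s+\fr f_n=\fr t+\fr f_n$, which is clear for $n=2$. If it holds for $n$, then the ideal
\[
\fr a=(\fr s)+\fr j_n=(\fr t)+\fr j_n
\]
is invariant under $\e(D)$. Therefore $\fr a$ and $\fr a^+$ are invariant under $D$. For $s\in\fr s$ we get
\[
D(s)\in\fr a\cap\fr c\subseteq\fr c(\fr s)+\fr j_n\subseteq\fr a^++\fr j_n,
\]
and so $D^i(s)\in\fr a^++\fr j_{n+1}\subseteq(\fr t)+\fr j_{n+1}$ for $i\ge2$. As $\e(D)(s)\in(\fr t)$, it follows that $s+D(s)\in(\fr t)+\fr j_{n+1}$. Projecting onto $\fr f$ along $\fr c$ yields $s\in\fr t+\fr f_{n+1}$. The same argument for $-D$ gives the other inclusion.

Taking $n=p+1$, we obtain $\fr s=\fr t$. Moreover, $D(s)\in\fr c(\fr t)\subseteq(\fr t)^+$, and $(\fr t)^+$ is invariant under $D$. Hence $\e(D)(s)-s\in(\fr t)^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:classp}]
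We identify $kG=kH$ and write $I=I(G)$. Choose $g_1,\dots,g_d\in G$ such that $G/G'$ is the direct product of the non-trivial cyclic groups $\gen{g_iG'}$, and let $q_i$ be their orders. For each power $q$ of $p$, the image of $\{u\in I\mid u^q\in J\}$ in $I/I^2$ is spanned by the $g_i-1$ with $q_i\le q$, and the analogous statement holds for $H$. So there are $h_i\in H$ with $h_i\equiv g_i\bmod I^2$ and $h_i^{q_i}\in H'$. Comparing orders, $H/H'$ is the direct product of the $\gen{h_iH'}$, and these have orders $q_i$.

The assignments $x_i\mapsto g_i$ and $x_i\mapsto h_i$ define two surjections of $\Lambda$ onto the algebra
\[
\mathbb A=kG\Big/\sum_{a+b=p-1}I^aJI^b,
\]
say with kernels $\fr a_G$ and $\fr a_H$. The identity of $\mathbb A$ lifts to a unipotent automorphism $\phi$ of $\Lambda$ with $\phi(\fr a_G)=\fr a_H$.

The kernel of $\cor F\to G$ is generated by its intersection with $\cor F'$ and by elements $x_i^{q_i}c_i^{-1}$ with $c_i\in\cor F'$. Let $\e(\fr r_G)$ be the image in $P'$ of this intersection and let $\e(C_i)$ be the image of $c_i$. As $x_i^{q_i}=\e(X_i^{q_i})$ is central in $\Lambda$, we have $[C_i,\fr f]\subseteq\fr r_G$ and
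\[
\fr a_G=(\fr r_G)+\sum_i(X_i^{q_i}-C_i)\Lambda.
\]
Let $\fr s_G$ be the ideal $\fr r_G+\sum_ikC_i$ of $\fr f$. If $\sum_i(X_i^{q_i}-C_i)m_i$ lies in $\fr j$, then all $m_i$ lie in $\fr i$, and so $\sum_iX_i^{q_i}m_i\in\fr j\cap\fr i^{p+1}=0$. Consequently,
\begin{equation}\label{eq:aj}
\fr a_G\cap\fr j\subseteq\fr r_G+(\fr s_G)^+.
\end{equation}
Define $\fr r_H$, $B_i$, and $\fr s_H$ for $H$ in the same way as $\fr r_G$, $C_i$, and $\fr s_G$.

We next adjust the $h_i$ so that $g_i^{q_i}=h_i^{q_i}$ in $\mathbb A$. Write $\phi(X_i)=X_i+f_i$ with $f_i\in\fr i^2$. Since $\fr i^{p+1}$ embeds in the commutative algebra $\Lambda/\fr j$, we have
\[
\phi(X_i)^{q_i}=X_i^{q_i}+f_i(X_1^{q_i},\dots,X_d^{q_i}).
\]
This element lies in $\fr a_H+\fr j$. So every monomial of the last summand has the form $X_j^{q_j}m$, where $m$ is a monomial in $X_1^p,\dots,X_d^p$. Modulo $\fr a_H$ it equals $B_jm$, which is zero unless $m=1$, and in that case $q_j>q_i$. We find integers $\kappa_{ij}$ such that
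\[
\phi(X_i)^{q_i}\equiv B_i+\sum_{q_j>q_i}\kappa_{ij}B_j\bmod\fr a_H,\quad\text{ that is, }\quad g_i^{q_i}=h_i^{q_i}\prod_{q_j>q_i}h_j^{\kappa_{ij}q_j}\ \text{ in }\mathbb A.
\]
The elements $h_j^p$ are central in $\mathbb A$. It thus suffices to replace each $h_i$ by $h_i\prod_jh_j^{\kappa_{ij}q_j/q_i}$, which preserves the properties we required of the $h_i$.

We redefine $\phi$, $\fr a_H$, $\fr r_H$, $B_i$, and $\fr s_H$ with respect to the new generators. Now both $\phi(\fr r_G)$ and $\phi(C_i)-B_i$ lie in $\fr a_H\cap\fr j$, and the corresponding statement holds for $\phi^{-1}$. By \eqref{eq:aj} and its analogue for $H$, the automorphism $\phi$ maps $(\fr s_G)$ onto $(\fr s_H)$. Let $\psi$ be given by Lemma~\ref{lem:descent}. Then $\psi(\fr r_G)$ and $\psi(C_i)-B_i$ lie in
\[
\fr f'\cap(\fr r_H+(\fr s_H)^+)=\fr r_H+[\fr s_H,\fr f]=\fr r_H.
\]

Realize $\psi$ on $\fr f'$ by an automorphism $x_i\mapsto x_iw_i$ of $\cor F$, as in Lemma~\ref{lem:dict}(3). In $\Lambda$ we have $(x_iw_i)^{q_i}-x_i^{q_i}\in\fr j\cap\fr i^{p+1}=0$. By Lemma~\ref{lem:dict}, this automorphism maps the relations of $G$ to relations of $H$ modulo $\gamma_2(\cor F)^p\gamma_{p+1}(\cor F)$. So it induces a surjection $G^\flat\to H^\flat$. By symmetry the two groups have the same order, and they are isomorphic.
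\end{proof}

\section{The groups of order $p^6$}

In this last section we combine Theorems~\ref{th:tame} and~\ref{th:classp}. No classification of the groups of order $p^6$ is needed.

\begin{theorem}\label{th:p6}
If $G$ has order $p^6$ and $kG\cong kH$, then $G\cong H$.
\end{theorem}

\noindent
The following lemma isolates the few groups that escape the results obtained so far.

\begin{lemma}\label{lem:p6}
Let $p\ge5$ and $|G|=p^6$. Assume that $\gamma_2(G)^p\ne1$, that $G$ is not metacyclic, and that $G$ does not satisfy the hypothesis of Theorem~\ref{th:tame}. Then $G$ has class less than $p$ and its Lie ring is, for some $\eta,\nu\in k$, the ring $L(\eta,\nu)=\gen x\oplus\gen y\oplus\gen w$, where $x,y,w$ have orders $p^3,p^2,p$ and
\[
[x,y]=px+\eta w,\qquad[w,x]=\nu py,\qquad[w,y]=0.
\]
\end{lemma}

\begin{proof}
By Section~\ref{sec:known}(3), the class of $G$ is at most $4$. Let $L$ be its Lie ring, so that $pL'\ne0$. The ideal $\Omega=\{a\in L\mid pa\in\ZG(L)\}$ is the radical of the non-zero alternating map $(a,b)\mapsto p[a,b]$. Hence $L/\Omega\cong pL/(pL\cap\ZG(L))$ is not cyclic. As $pL\cap\ZG(L)\ne0$, we get $|pL|\ge p^3$.

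If $|pL|>p^3$, then $L$ is additively generated by two elements. A maximal cyclic subgroup containing the cyclic group $L'$ is then an ideal with cyclic quotient, so $G$ is metacyclic. Therefore $|pL|=p^3$, the quotient $L/\Omega$ is elementary abelian of order $p^2$, and $Z=pL\cap\ZG(L)$ has order $p$. It follows that $\Omega$ contains $L'$, that it contains $pL$ with index $p$, and that $p\Omega=pL'=Z$. Since $[pL,\Omega]=0$, the ideal $\Omega$ is abelian. The ideal $E=\{a\in\Omega\mid pa=0\}$ has index $p$ in $\Omega$.

By assumption, some $y\notin\Omega$ is not tame. Both $\Omega$ and $E$ centralize $L'$, so $[\Omega,y]$ is cyclic and $[E,y]=0$. As $[\Omega,y]$ has exponent $p$ and contains $[pL,y]=Z$, it equals $Z$. Thus $E$ is the centralizer of $y$ in $\Omega$, and in particular $py\in E$. Choose $x$ with $L=\gen{x,y}+\Omega$. Then $[px,y]\ne0$, so $px\notin E$. After rescaling $y$, we have $p[x,y]=p^2x$, and this element $z$ generates $Z$. Complete $z,py$ to a basis $z,py,w$ of $E$. Then $L=\gen x\oplus\gen y\oplus\gen w$, with the stated orders, and $[w,y]=0$.

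We have $[w,x]\in pL\cap E=\gen{py,z}$. Adding a multiple of $py$ to $w$, we arrange that $[w,x]=\nu py$. Finally, $[x,y]-px$ lies in $E$, say $[x,y]=px+\eta w+ipy+jz$. Replacing $x$ by $x+iy$ and $y$ by $(1-jp)y$ removes the last two terms and preserves the other relations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:p6}]
By Section~\ref{sec:known}(2), we may assume that $p\ge5$ and that neither $G$ nor $H$ is metacyclic. The class of both groups is at most $5\le p$. By Theorems~\ref{th:classp} and~\ref{th:tame}, we may further assume that both satisfy the hypotheses of Lemma~\ref{lem:p6}. Since $G^\flat\cong H^\flat$, it remains to show that $L=L(\eta,\nu)$ is determined by $\bar L=L/pL'=L/\gen{p^2x}$.

Rescaling $w$, we may assume that $\eta\in\{0,1\}$, and that $\nu\in\{0,1\}$ if $\eta=0$. If $\eta=1$, multiplying $x$ and $w$ by a unit $t$ multiplies $\nu$ by $t^2$. Now $\eta=0$ if and only if $\bar L'\subseteq p\bar L$, while $\nu=0$ if and only if $|\bar L'|=p$.

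Suppose that $\eta=1$ and $\nu\ne0$, and set $\Phi=p\bar L+\bar L'$. The centralizer of $\bar L'$ in $\bar L$ is $C=\gen y+\Phi$. Let $a\in\bar L\setminus C$ and $b\in C\setminus\Phi$, say $a\equiv tx\bmod C$. Then
\[
[[a,b],a]=t^2\nu\,pb\ne0.
\]
So $\bar L$ determines $\nu$ up to squares, and the proof is complete.
\end{proof}

\begin{remark}
The \emph{$p$-obelisks} of \cite{MSt22} are the non-abelian $p$-groups, for $p\geq5$, with $|G:G'|=p^2$ and $G^p=\gamma_3(G)$. If such a group has order $p^6$, then its lower central factors have orders $p^2,p,p^2,p$, and the ideal $\Omega$ from the proof of Lemma~\ref{lem:p6} is $L'$. For each $y\notin\Omega$, the group $[\Omega,y]$ has exponent $p$ and properly contains $Z=\gamma_4(L)$. Theorem~\ref{th:tame} therefore solves the (MIP) for these obelisks over every field of characteristic $p$.
\end{remark}

\begin{remark}\label{rmk:open}
In the counterexamples of \cite{GMR22}, the subgroup $\gamma_2(G)^2\gamma_3(G)$ has order $2$, so the quotient in Theorem~\ref{th:classp} cannot be enlarged for those groups. For odd $p$, we do not decide the (MIP) for all metabelian groups, nor for all groups of class $2$: if $G'$ is cyclic, then Definition~\ref{def:tame}(a) never applies, and the tame elements need not suffice. We also leave open the groups of exponent $p$ that are not metabelian and have class greater than $p$. These would be covered by the arguments above if the conclusion of Lemma~\ref{lem:der} could be replaced by integrability for every $x$ acting non-trivially on an elementary abelian normal subgroup. We do not know whether this holds.
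\end{remark}

\end{document}
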